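\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Metric Linear Arrangement and Hierarchical Clustering\\ without Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar and Vainstein proved that Maximum Linear Arrangement and Maximum Hierarchical
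Clustering have efficient randomized approximation schemes when the weights form a metric.
Their algorithms recursively peel off outliers, are analyzed separately for the two
objectives, and end with a call to a scheme for dense instances. We give one short,
self-contained proof for both objectives. The algorithm groups the points into a constant
number of blocks, according to their rescaled distances from a few landmarks, and tries
every order or tree on the blocks. The analysis draws one random representative from each
block and copies its place in an optimal solution. There is no recursion, no special
treatment of outliers and no dense subroutine. The scheme takes time
$O(n^2)+f(1/\epsilon)$, and it also has a deterministic version.
\end{abstract}

\section{Introduction}

A basic task in unsupervised learning is to summarize the distances in a data set by a
structure that is easier to inspect. Two common choices are an ordering of the points, or
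Linear Arrangement (LA), and a binary tree over them, or Hierarchical Clustering (HC). In
both cases distant points should end up far apart. The following objectives, due to Hassin
and Rubinstein \cite{HR} and to Cohen-Addad et al.\ \cite{CKMM} respectively, measure how
well this is done. Throughout, $G=(V,w)$ is a metric on $n$ points.

\begin{definition}
The \textbf{Max Linear Arrangement problem} asks for a bijection $y:V\to[n]$ that maximizes
$\sum_{\{i,j\}}w_{ij}\,|y_i-y_j|$.
\end{definition}

\begin{definition}
The \textbf{Max Hierarchical Clustering problem} asks for a rooted binary tree $T$ with leaf
set $V$ that maximizes $\sum_{\{i,j\}}w_{ij}\,|T_{ij}|$. Here $T_{ij}$ is the set of leaves
below the lowest common ancestor of $i$ and $j$.
\end{definition}

Azar and Vainstein \cite{AV} showed that each problem has an Efficient Polytime Randomized
Approximation Scheme (EPRAS), that is, a $(1-\epsilon)$-approximation with expected running
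time $f(1/\epsilon)\,n^{O(1)}$. This paper gives a simpler proof of their theorem.

\paragraph{Our Results.}
We prove the following, with time measured in arithmetic operations.

\begin{theorem}\label{thm:main}
There is a function $f$ such that, for either objective, every metric on $n$ points and every
$\epsilon\in(0,1)$, a solution with at least $1-\epsilon$ times the optimal value can be found
\begin{itemize}
\item[(a)] deterministically, in time $O(n^3/\epsilon^4)+f(1/\epsilon)$;
\item[(b)] with probability at least $1-2^{-r}$, in time
$r\cdot\big(O(n^2)+f(1/\epsilon)\big)$, for any integer $r\ge1$.
\end{itemize}
\end{theorem}

Part (a) is an EPRAS that uses no randomness. Part (b) meets the time bounds of \cite{AV},
which are $O(n^2\log n)$ for LA and $O(n^2\log\log n)$ for HC, plus $O_\epsilon(n^2)$ for a
randomized subroutine. The proof of the theorem uses no outside results. Appendix~\ref{app}
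adds that, with a known matrix sketch, the scheme can be both deterministic and quadratic.
We do not improve the dependence on $\epsilon$: our $f$ is doubly exponential in
$\tilde O(\epsilon^{-4})$, whereas the bound for the LA subroutine of \cite{AV} is doubly
exponential in $\tilde O(\epsilon^{-1})$.

\paragraph{Our Techniques.}
Both objectives can be written as a sum, over the points $k$, of the weight of a cut
determined by $k$. The difficulty is that a few outliers may carry most of that weight. Let
$a_i$ be the average distance from $i$. If we give $i$ a mass proportional to $a_i$ and
divide $w_{ij}$ by $a_ia_j$, then every cut keeps its weight and all entries become bounded.
The sum over $k$ has to be corrected by a factor $1/a_k$, but this factor is bounded too. We
therefore round it along with the rescaled distances to the landmarks. From then on,
outliers are treated like all other points.

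The points with equal rounded data are split into small blocks. Take an optimal solution,
pick a representative of each block with probability proportional to mass, and move the whole
block to the place of its representative. In expectation, this essentially averages each cut
over the blocks. The landmarks guarantee that such averaging hardly changes the weight of any
cut. So some solution that keeps the blocks together is nearly optimal, and exhaustive search
finds one.

\paragraph{Related Work.}
The optimization view of HC originates with Dasgupta \cite{Das}. For arbitrary nonnegative
weights, Max LA has a $0.5$-approximation \cite{HR} and Max HC has a $0.74$-approximation
\cite{NYA}. Arora, Frieze and Kaplan \cite{AFK} gave approximation schemes for dense
arrangement problems. Vainstein et al.\ \cite{VCC} did so for dense HC, by compressing the
optimal tree and applying the graph partitioning algorithm of Goldreich, Goldwasser and Ron
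\cite{GGR}.

The closest work is \cite{AV}, which contains the only proof of the metric result that we
know. It peels layers off a low-diameter core until the remainder is dense or negligible, and
shows that the errors of successive layers form a geometric series. The dense remainder is
passed to algorithms built on \cite{GGR,VCC}.

Our ingredients have well-known sources. Rescaling a metric by its degrees, together with
Fact~\ref{fact:metric}, is the idea behind the scheme of Fernandez de la Vega and Kenyon for
metric Max Cut \cite{FK}. It was later extended to problems with size constraints
\cite{FKK,FKKV}; see \cite{KLRSZ} for a recent use. Azar and Vainstein considered this route
and set it aside because it distorts the number of points in a set. The factor $1/a_k$ is
what repairs the distortion. Lemma~\ref{lem:regular} is a form of the weak regularity lemma
of Frieze and Kannan \cite{FrK}. Classifying vertices by their adjacency to a random sample
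appears in \cite{GGR,Ish}, and Lemma~\ref{lem:landmarks} is the standard estimate for a
sampled matrix product \cite{DKM}. Writing the HC objective as a sum over triples is also
standard (e.g., \cite{WW}), and copying a representative is a familiar step in symmetrization
arguments. Our contribution is to combine these ideas so that one argument replaces the
peeling, the tree compression and the partitioning algorithm.

\section{Block Contraction Framework}

A \emph{solution} on a set is a linear order of it (for LA) or a rooted binary tree having it
as leaf set (for HC). A solution $S$ associates with each point $k$ a partition $\Pi_k$ of
the set.
\begin{itemize}
\item For LA, the parts are $\{i:y_i\le y_k\}$ and $\{i:y_i>y_k\}$.
\item For HC, the parts are $\{k\}$ and the leaf sets of the subtrees that hang off the path
from the root to $k$.
\end{itemize}
Put $S(i,j,k)=1$ if $i$ and $j$ lie in different parts of $\Pi_k$, and $S(i,j,k)=0$
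otherwise. For $i\ne j$, the value is $1$ exactly when
$\min(y_i,y_j)\le y_k<\max(y_i,y_j)$ in LA, and exactly when $k\in T_{ij}$ in HC. Hence
$\sum_kS(i,j,k)$ equals $|y_i-y_j|$ or $|T_{ij}|$, and both problems ask to maximize
\[
F(S)=\frac1{n^3}\sum_{i,j,k\in V}w_{ij}\,S(i,j,k),
\]
which is $2/n^3$ times the objective. We write $OPT$ for the maximum of $F$.

\begin{observation}\label{obs:local}
For distinct $i,j,k$, the value $S(i,j,k)$ depends only on the order or tree that $S$ induces
on $\{i,j,k\}$. It is $1$ exactly when $k$ is the middle point of that order, or when $i$ and
$j$ are not siblings in that tree.
\end{observation}

Let $\cB$ be a partition of $V$ into \emph{blocks}, and let $R$ be a solution on the set
$\cB$. An \emph{expansion} of $R$ is a solution on $V$ obtained by replacing each block with
an arbitrary order or tree on its points. With $W_{A,B}=\sum_{i\in A,\,j\in B}w_{ij}$, define
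\[
\Phi(R)=\frac1{n^3}\sum_{\text{distinct }A,B,C\in\cB}W_{A,B}\,|C|\,R(A,B,C).
\]
By Observation~\ref{obs:local}, $\Phi(R)$ is the contribution of the triples lying in three
different blocks to the value of any expansion $S$ of $R$. Therefore $F(S)\ge\Phi(R)$. It
remains to find a partition into constantly many blocks for which $\max_R\Phi(R)$ is close to
$OPT$.

\section{Notations and Preliminaries}

We may assume that $w$ is not identically zero, and scale it so that
$\sum_{i,j\in V}w_{ij}=n^2$. Let $a_i=\frac1n\sum_jw_{ij}$, so that $\sum_ia_i=n$.

\begin{fact}\label{fact:opt}
For both objectives, $OPT\ge1/3$.
\end{fact}
\begin{proof}
A uniformly random order has $\E|y_i-y_j|=(n+1)/3$ for $i\neq j$, so some order has
$F\ge1/3$. The tree that splits off the points one at a time in that order has
$|T_{ij}|\ge|y_i-y_j|$.
\end{proof}

The triangle inequality is used only in the next fact.

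\begin{fact}\label{fact:metric}
For all $i,j\in V$ we have $w_{ij}\le a_i+a_j$ and $a_i\ge1/2$.
\end{fact}
\begin{proof}
Average the inequality $w_{ij}\le w_{ik}+w_{kj}$ over $k$ for the first claim. Averaging it
over $i$ and $j$ instead gives $1\le2a_k$.
\end{proof}

Define
\[
\mu_i=\frac{a_i}{n},\qquad \theta_i=\frac1{a_i},\qquad K_{ij}=\frac{w_{ij}}{a_ia_j}.
\]
Then $\mu$ is a probability distribution on $V$. By Fact~\ref{fact:metric}, $0<\theta_i\le2$
and $0\le K_{ij}\le\theta_i+\theta_j\le4$. Moreover,
\begin{equation}\label{eq:rescale}
\frac{w_{ij}}{n^2}=\mu_i\mu_jK_{ij}\qquad\text{and}\qquad\frac1n=\mu_k\theta_k.
\end{equation}

Inner products and norms are taken with respect to $\mu$. For $x,z\in\R^V$ and a matrix $Y$,
let $\ip xz=\sum_i\mu_ix_iz_i$, $\|x\|^2=\ip xx$ and $\|Y\|^2=\sum_{i,j}\mu_i\mu_jY_{ij}^2$.
We write $K_v$ for row $v$ of $K$, and view $K$ as the self-adjoint operator
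$(Kx)_v=\ip{K_v}{x}$. The indicator vector of a set $U$ is $\one_U$, and $\one=\one_V$. By
\eqref{eq:rescale}, $\ip{\one}{K\one}=\ip{\theta}{\one}=1$.

\section{The Linear Arrangement and Hierarchical Clustering Objectives}

We define the algorithm, then bound its approximation ratio, and finally its running time.
Every statement applies to both objectives. Fix $\delta=\epsilon/24$ and
$s=\lceil512/\delta^4\rceil$. Instances with $n<1/\delta$ are solved by exhaustive search, so
assume $n\ge1/\delta$.

\subsection{Defining the Algorithm}

\begin{algorithm}[H]
\caption{Block Contraction}\label{alg}
Choose \emph{landmarks} $v_1,\dots,v_s\in V$, at random or greedily
(Lemma~\ref{lem:landmarks}).\;
Give each $i\in V$ the \emph{type}
$\big(\lfloor\theta_i/\delta\rfloor,\lfloor K_{v_1i}/\delta\rfloor,\dots,
\lfloor K_{v_si}/\delta\rfloor\big)$.\;
Split the points of each type into blocks of size $\lfloor\delta n\rfloor$ and at most one
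smaller block.\;
Try all solutions $R$ on the set $\cB$ of blocks, and return an expansion of one that
maximizes $\Phi(R)$.\;
\end{algorithm}

\begin{definition}
The landmarks are \textbf{good} if every $x\in\R^V$ satisfies
\begin{equation}\label{eq:good}
\|Kx\|^2\le\frac1s\sum_{t=1}^s\ip{K_{v_t}}{x}^2+\delta^2\|x\|^2.
\end{equation}
\end{definition}

\subsection{Analyzing the Approximation Ratio}

Let $B(i)$ be the block containing $i$. Let $P$ be the operator that replaces each entry
$x_i$ by the $\mu$-weighted average of $x$ over $B(i)$. This is the orthogonal projection
onto the vectors that are constant on blocks. Since the points of a block share a type,
\begin{equation}\label{eq:types}
\text{all entries of }\ \theta-P\theta\ \text{ and of }\ K_{v_t}-PK_{v_t}\
\text{ lie in }[-\delta,\delta].
\end{equation}

\subsubsection{Structural Lemmas}

\begin{lemma}\label{lem:landmarks}
Landmarks drawn independently from $\mu$ are good with probability at least $1/2$. Good
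landmarks can also be found deterministically in time $O(sn^3)$.
\end{lemma}
\begin{proof}
For $v\in V$, let $X_v$ be the matrix with entries $\sum_u\mu_uK_{ui}K_{uj}-K_{vi}K_{vj}$,
and put $\Delta=\frac1s\sum_tX_{v_t}$. Expanding the squares and applying Cauchy--Schwarz
gives
\[
\|Kx\|^2-\frac1s\sum_t\ip{K_{v_t}}{x}^2=\sum_{i,j}\mu_i\mu_j\Delta_{ij}x_ix_j
\le\|\Delta\|\,\|x\|^2.
\]
So it suffices to have $\|\Delta\|\le\delta^2$. Since $\sum_v\mu_vX_v=0$ and
$\|X_v\|\le16$, every matrix $Y$ satisfies
\begin{equation}\label{eq:step}
\sum_v\mu_v\|Y+X_v\|^2\le\|Y\|^2+256.
\end{equation}
For random landmarks, $s$ applications of \eqref{eq:step} give
$\E\|\Delta\|^2\le256/s\le\delta^4/2$, and Markov's inequality proves the first claim. For
the second, choose each $v_t$ in turn to minimize $\|X_{v_1}+\dots+X_{v_t}\|$. Then
\eqref{eq:step} gives $\|\Delta\|^2\le256/s$ with certainty. The sums over $u$ are computed
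once, in time $O(n^3)$, and each choice tests $n$ candidates in time $O(n^2)$ apiece.
\end{proof}

\begin{lemma}\label{lem:regular}
If the landmarks are good, then $\|K(x-Px)\|\le\sqrt2\,\delta\|x\|$ for all $x\in\R^V$.
\end{lemma}
\begin{proof}
By \eqref{eq:types}, $|\ip{K_{v_t}}{x-Px}|=|\ip{K_{v_t}-PK_{v_t}}{x}|\le\delta\|x\|$. Now
apply \eqref{eq:good} to $x-Px$, whose norm is at most $\|x\|$.
\end{proof}

\subsubsection{Contracting an Optimal Solution}

Let $S$ be an optimal solution. Given $i,j,k\in V$, draw $i',j',k'$ independently from $\mu$
conditioned on $B(i),B(j),B(k)$ respectively, and set
\[
\bar S(i,j,k)=\E\,S(i',j',k')\in[0,1].
\]
We define $F(\bar S)$ by the same formula as $F(S)$. The next two lemmas compare it with
$\max_R\Phi(R)$ and with $OPT$.

\begin{lemma}\label{lem:round}
Some solution $R$ on $\cB$ has $\Phi(R)\ge F(\bar S)-4\delta$.
\end{lemma}
\begin{proof}
Independently for each block, draw a representative from $\mu$ conditioned on that block. Let
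$R$ be the order or tree that $S$ induces on the representatives, viewed as a solution on
$\cB$. If $i,j,k$ lie in three different blocks, Observation~\ref{obs:local} gives
$\E\,R(B(i),B(j),B(k))=\bar S(i,j,k)$. Thus $\E\,\Phi(R)$ is the contribution of these
triples to $F(\bar S)$.

Each remaining triple contributes at most $w_{ij}/n^3$, and each block has at most $\delta n$
points. So the triples with $k\in B(i)\cup B(j)$ contribute at most $2\delta$. By
Fact~\ref{fact:metric}, those with $j\in B(i)$ contribute at most
\[
\frac1{n^2}\sum_i\sum_{j\in B(i)}(a_i+a_j)=\frac2{n^2}\sum_ia_i\,|B(i)|\le2\delta.
\]
Hence $\E\,\Phi(R)\ge F(\bar S)-4\delta$.
\end{proof}

\begin{lemma}\label{lem:average}
If the landmarks are good, then $F(\bar S)\ge F(S)-4\delta$.
\end{lemma}
\begin{proof}
We have $S(i,j,k)=1-\sum_{U\in\Pi_k}\one_U(i)\one_U(j)$. So the weight of the cut $\Pi_k$,
before and after averaging over $i'$ and $j'$, is
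\begin{alignat*}{2}
c_k&:=\sum_{i,j}\mu_i\mu_jK_{ij}\,S(i,j,k)&&=1-\sum_{U\in\Pi_k}\ip{\one_U}{K\one_U},\\
\bar c_k&:=\sum_{i,j}\mu_i\mu_jK_{ij}\,\E\,S(i',j',k)&&=1-\sum_{U\in\Pi_k}\ip{P\one_U}{KP\one_U}.
\end{alignat*}
Both numbers lie in $[0,1]$. By the self-adjointness of $K$ and Lemma~\ref{lem:regular},
\[
|c_k-\bar c_k|\le\sum_{U\in\Pi_k}\big|\ip{K(\one_U-P\one_U)}{\one_U+P\one_U}\big|
\le2\sqrt2\,\delta\sum_{U\in\Pi_k}\|\one_U\|^2=2\sqrt2\,\delta\le3\delta.
\]
By \eqref{eq:rescale}, $F(S)=\ip{\theta}{c}$. Averaging over $k'$ turns $\bar c$ into
$P\bar c$, so likewise $F(\bar S)=\ip{\theta}{P\bar c}$. Using \eqref{eq:types}, and then
$\theta\ge0$ and $\ip{\theta}{\one}=1$, we conclude that
\[
F(\bar S)=\ip{P\theta}{\bar c}\ge\ip{\theta}{\bar c}-\delta\ge\ip{\theta}{c}-4\delta.
\qedhere
\]
\end{proof}

\subsubsection{Putting it all Together}

\begin{proposition}\label{prop:ratio}
If the landmarks are good, then $\max_R\Phi(R)\ge(1-\epsilon)OPT$, and so
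Algorithm~\ref{alg} returns a $(1-\epsilon)$-approximation.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:round} and~\ref{lem:average} give $\max_R\Phi(R)\ge OPT-8\delta$.
Fact~\ref{fact:opt} gives $8\delta=\epsilon/3\le\epsilon\,OPT$.
\end{proof}

\subsection{Analyzing the Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $(4/\delta+1)^{s+1}$ types. At most $2/\delta$ blocks have the full size
$\lfloor\delta n\rfloor\ge\delta n/2$, and each type has at most one other block. Hence
\[
|\cB|\le m:=(4/\delta+1)^{s+1}+2/\delta.
\]
Computing $\mu$, $\theta$, $K$ and all $W_{A,B}$ takes time $O(n^2+m^2)$. Sampling the
landmarks and radix sorting the points by type takes time
$n\cdot\mathrm{poly}(1/\epsilon)\le n^2+\mathrm{poly}(1/\epsilon)$. There are at most
$(2m)^m$ orders or trees on $\cB$, and $\Phi$ is evaluated on each in time
$\mathrm{poly}(m)$. The total is $O(n^2)+f(1/\epsilon)$.

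For (a), use the deterministic landmarks of Lemma~\ref{lem:landmarks}, at an extra cost of
$O(n^3/\epsilon^4)$. For (b), make $r$ independent runs with random landmarks and keep the
one with the largest $\Phi$. With probability at least $1-2^{-r}$, some run has good
landmarks. In both cases Proposition~\ref{prop:ratio} completes the proof.
\end{proof}

\appendix
\section{Deterministic Quadratic Time}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. Here $|\cdot|$ denotes the unweighted
Euclidean or Frobenius norm. We use Liberty's Frequent Directions algorithm
\cite[Claim~1]{Lib}. Given $M\in\R^{n\times n}$ and $s\le n$, it deterministically computes
$L\in\R^{s\times n}$ such that
\[
|Lz|^2\le|Mz|^2\le|Lz|^2+|M|^2|z|^2/s\qquad\text{for all }z\in\R^n.
\]
It takes time $O(n^2s^2)$, with the usual charge of $O(ns^2)$ for a singular value
decomposition of an $s\times n$ matrix.

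Take $s=\lceil16/\delta^2\rceil$, and use exhaustive search if $n<s$. Let
$M_{ij}=\sqrt{\mu_i\mu_j}\,K_{ij}$, so that $|M|^2\le16$, and define $h_1,\dots,h_s\in\R^V$
by $h_t(i)=\sqrt{s/\mu_i}\,L_{ti}$. The right inequality, for $z_i=\sqrt{\mu_i}\,x_i$, is
\eqref{eq:good} with $h_t$ in place of $K_{v_t}$. The left inequality, for the $i$-th unit
vector, gives $L_{ti}^2\le16\mu_i$, so the entries of $h_t$ lie in $[-4\sqrt s,4\sqrt s]$.
The analysis used the rows $K_{v_t}$ only through \eqref{eq:good} and the boundedness of
their entries. We may therefore define the types with the $h_t$ instead. This gives a
deterministic $(1-\epsilon)$-approximation for both objectives in time
$O(n^2/\epsilon^4)+f(1/\epsilon)$.

\end{document}
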